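\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\inN}{_{n\in\N}}
\newcommand{\qeddef}{\quad$\diamondsuit$}

\begin{document}
\title[Unconditional Schauder frames contain frames]{A short proof that every semi-normalized unconditional Schauder frame contains a frame}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Yu proved that every unconditional Schauder frame for a Hilbert space has a subsequence whose normalization is a frame. That proof relies on a selector form of the Kadison--Singer theorem and on a rescaling theorem obtained from the theory of completely bounded maps. We give a short proof that assumes neither result. Its main step is a one-page proof of a sign theorem of Kadison--Singer type by the second derivative test, which simplifies a recent argument communicated by Bansal. We also show that Yu's theorem implies a partition theorem of Weaver type, so a step of this strength is unavoidable.
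\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a separable infinite-dimensional Hilbert space, real or complex. A basic way to expand the elements of $H$ along a redundant sequence goes back to Duffin and Schaeffer \cite{DS52}. They call $\set{x_n}\inN$ a \emph{frame}, with \emph{bounds} $0<A\le B$, if
\begin{equation}\label{frame}
A\norm{f}^2\le\sum_{n=1}^\infty|\ip{f}{x_n}|^2\le B\norm{f}^2\qquad\text{for all }f\in H.
\end{equation}
When only the upper estimate is required, $B$ is called a \emph{Bessel bound}. For every frame there is a sequence $\set{y_n}\inN$ in $H$ such that
\begin{equation}\label{expansion}
f=\sum_{n=1}^\infty\ip{f}{y_n}x_n\qquad\text{for all }f\in H,
\end{equation}
where the series converges unconditionally in norm. Any sequence $\set{x_n}\inN$ with this last property is an \emph{unconditional Schauder frame}. Such a sequence may violate both inequalities in \eqref{frame}, even if it is \emph{semi-normalized}, meaning that $0<\inf_n\norm{x_n}\le\sup_n\norm{x_n}<\infty$. Yu showed that normalizing and deleting vectors always restores them.

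\begin{theorem}[{\cite[Theorem 1.5]{Yu26}}]\label{main}
If $\set{x_n}\inN$ is an unconditional Schauder frame for $H$, then there is a set $J\subseteq\N$ such that $\set{x_n/\norm{x_n}}_{n\in J}$ is a frame for $H$. If $\set{x_n}\inN$ is also semi-normalized, then $\set{x_n}_{n\in J}$ is a frame for $H$.\qeddef
\end{theorem}

The proof in \cite{Yu26} has two stages. First, the sequence is rescaled to a frame by a theorem of Tselishchev \cite{Ts25}, which settled a conjecture of Stoeva and Balazs \cite{SB13} using completely bounded maps. Second, the weights are removed by means of Bownik's selector theorem \cite{Bo24}, a decomposition of $H$ into blocks, and a count of repeated vectors. The second stage is closely related to the discretization theorem of Freeman and Speegle \cite{FS19}. Both \cite{Bo24} and \cite{FS19} depend on the solution of the Kadison--Singer problem, in the form given by Weaver \cite{We04}, by Marcus, Spielman and Srivastava \cite{MSS15}.

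We prove Theorem \ref{main}, together with the fuller characterization in \cite[Theorem 3.3]{Yu26}, from textbook facts alone. The part played by the Kadison--Singer theorem is taken by the following statement.

\begin{theorem}\label{signs}
Let $T_1,\dots,T_n$ be nonzero positive operators on a finite-dimensional Hilbert space. Assume that $\sum_iT_i\le\Id$ and that $\tr T_i\le\delta$ for all $i$. Then there are signs $\theta_i\in\set{-1,1}$ such that
\[
\Big\|\sum_{i=1}^n\theta_iT_i\Big\|\le9\delta^{1/3}.\qquad\diamondsuit
\]
\end{theorem}

This is known with $\delta^{1/2}$ in place of $\delta^{1/3}$ (see \cite{MSS15} for rank one, and \cite{Bo24}, \cite{JSS26} in general). The point here is the proof. Arguments that avoid the interlacing polynomials of \cite{MSS15} were found in 2026 by Ezeunala and Jiang \cite{EJ26}, Kathuria \cite{Ka26}, Song and Yue \cite{SY26}, and Akbas and Sra \cite{AS26}. The simplest that we know of, and the closest to ours, is in a note of Bansal \cite{Ba26}, who attributes it to Astra 6.3. The following devices, all used below, appear in that note:
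\begin{itemize}
\item two variables and one positive slack for each sign;
\item fixing a sign when the boundary is reached;
\item restricting to directions along which the slacks are stationary;
\item a final trace count.
\end{itemize}
The resolvent traces that enter the slacks descend from the barrier functions of \cite{BSS12} and \cite{MSS15}.

Our simplification concerns the second-order computation, which is the main work in \cite{Ba26}. There a slack has the form $b-3.1(1-x^2)^{2/3}c$, where $c$ is a resolvent trace. The product creates a cross term. It is controlled by a sum-of-squares identity with tuned constants, a Cauchy--Schwarz estimate for the derivative of $c$, and a walk along parabolas that depend on the current value of $c$. We take the slack to be a linear function minus a resolvent trace, and we put the required concavity into one fixed quadratic polynomial. No cross term arises, and these three ingredients are replaced by a single Taylor expansion along a straight line. The rank of the $T_i$ plays no role. We give up the algorithm and the sharp exponent of \cite{Ba26}, neither of which is needed for Theorem \ref{main}.

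The other two steps are also shortened. To remove the weights we halve repeatedly, as in \cite{NOU16}, \cite{FS19} and \cite{Bo24}, in the manner of the binary rounding of \cite{LSV86}. In place of a block decomposition of $H$, we use the freedom to reverse all the signs at each halving. To rescale, we keep the averaging argument of \cite{Ts25}, but we replace completely bounded maps and their dilations by the minimization of a trace.

Section \ref{preliminaries} fixes notation and lists the standard facts that we use. Theorems \ref{signs} and \ref{main} are proved in Section \ref{results}. Section \ref{applications} gives two consequences.

\section{Preliminaries}\label{preliminaries}

We write $\Id$ for the identity and $x\otimes x$ for the operator $f\mapsto\ip{f}{x}x$. Inequalities between self-adjoint operators, and infinite sums of positive operators, are understood in the sense of quadratic forms. Thus \eqref{frame} reads $A\Id\le\sum_nx_n\otimes x_n\le B\Id$. Every frame $\set{x_n}\inN$ has a canonical dual frame $\set{\tilde x_n}\inN$, for which
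\begin{equation}\label{dual}
f=\sum_n\ip{f}{\tilde x_n}x_n=\sum_n\ip{f}{x_n}\tilde x_n\qquad\text{for all }f\in H,
\end{equation}
with unconditional convergence \cite{Ch16}.

In finite dimensions we write $M>0$ if $M$ is positive definite. Inversion reverses the order of such operators. If $P,W\ge0$, then $\tr(PW)\ge0$ and $W^2\le(\tr W)W$. For self-adjoint $D,G$ and real $\tau\to0$, the geometric and logarithmic series give
\begin{align}
(\Id-\tau D+\tau^2G)^{-1}&=\Id+\tau D-\tau^2(G-D^2)+O(\tau^3),\label{inverse}\\
\log\det(\Id-\tau D+\tau^2G)&=-\tau\tr D+\tau^2\tr\big(G-\tfrac12D^2\big)+O(\tau^3).\label{logdet}
\end{align}
A standard Gaussian vector $\xi$ in a finite-dimensional Hilbert space satisfies
\begin{equation}\label{gauss}
\E|\ip{\xi}{v}|\ge\norm{v}/\sqrt2\qquad\text{and}\qquad\E\norm{W\xi}\le(\tr W^2)^{1/2}
\end{equation}
for all vectors $v$ and all $W\ge0$. (The exact constant in the first estimate is $\sqrt{2/\pi}$ in the real case and $\sqrt\pi/2$ in the complex case.)

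Unconditional convergence enters through the following standard lemma.

\begin{lemma}\label{bilinear}
Suppose that $\sum_n|\ip{f}{y_n}\ip{x_n}{g}|<\infty$ for all $f,g\in H$. Then there is a constant $C>0$ such that
\begin{equation}\label{uncond}
\sum_n|\ip{f}{y_n}\ip{x_n}{g}|\le C\norm{f}\norm{g}\qquad\text{for all }f,g\in H.
\end{equation}
\end{lemma}

\begin{proof}
The operators $f\mapsto\sum_{n\le N}\lambda_n\ip{f}{y_n}x_n$, with $N\in\N$ and $|\lambda_n|\le1$, form a weakly bounded family. By the uniform boundedness principle, applied twice, their norms are at most some $C$. Given $f$ and $g$, choose $\lambda_n$ to make each $\lambda_n\ip{f}{y_n}\ip{x_n}{g}$ nonnegative with $|\lambda_n|=1$, and let $N\to\infty$.
\end{proof}

\section{Main Results}\label{results}

We begin with the sign theorem. We maximize a function on a face of a cube, and show that the second derivative test fails unless the face is a vertex.

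\begin{proof}[Proof of Theorem \ref{signs}]
Put $\gamma=3\delta^{1/3}$. If $\gamma\ge1/3$, any signs will do, so assume $\gamma<1/3$. Let
\[
K=8/\gamma,\qquad\phi(t)=t-\gamma t^2,
\]
and note that $0<\phi'<2$ on $[-1,1]$. For $1\le i\le n$ let $R_i=T_i\oplus0$ and $R_{-i}=0\oplus T_i$, so that $\sum_jR_j\le\Id$. For $z=(z_{\pm1},\dots,z_{\pm n})\in[-1,1]^{2n}$ define
\[
M(z)=2\gamma\Id-\sum_j\phi(z_j)R_j.
\]
When $M(z)>0$, define also
\[
a_j(z)=\tr\big(R_jM(z)^{-1}\big),\qquad s_i(z)=z_i+z_{-i}-K\big(a_i(z)+a_{-i}(z)\big).
\]
Call $i\in\set{1,\dots,n}$ \emph{settled} if $\set{z_i,z_{-i}}=\set{1,-1}$. Call $z$ \emph{admissible} if $M(z)>0$ and $s_i(z)>0$ for every unsettled $i$. The point $(\gamma,\dots,\gamma)$ is admissible, because there $M\ge\gamma\Id$ and $Ka_j\le8\delta/\gamma^2<\gamma$.

Choose an admissible point for which the set $U$ of unsettled indices has the least possible size $m$. If $m=0$, then $M(z)>0$ gives $\sum_jz_jR_j\le3\gamma\Id$. The two blocks of this inequality say that $\pm\sum_{i=1}^nz_iT_i\le3\gamma\Id$, which is the theorem. We therefore suppose that $m\ge1$ and derive a contradiction.

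\smallskip
\emph{Step 1: an interior maximum.} Let $L=U\cup(-U)$. Keep the coordinates outside $L$ fixed, and consider
\[
F=\det M\cdot\prod_{i\in U}s_i
\]
on the part of $[-1,1]^L$ where $M>0$ and $s_i>0$ for all $i\in U$. Each factor is bounded above there. On a set $\set{F\ge c}$ with $c>0$, each factor is therefore bounded away from zero, so this set is compact. Hence $F$ attains its maximum at some point $z$. From now on $M$, $a_j$ and $s_i$ denote the values at $z$.

Let $j\in L$. Since $z_j+z_{-j}>0$, we have $z_j>-1$. If $z_j=1$, lower $z_{-j}$ to $-1$. This increases $M$, so none of the other $s_i$ decreases, and we get an admissible point with fewer than $m$ unsettled indices. That is impossible, so $z$ is an interior maximum. Moreover, summing the inequalities $s_i>0$ gives
\begin{equation}\label{small}
\sum_{j\in L}a_j<\frac{2m}{K}=\frac{\gamma m}{4}.
\end{equation}

\smallskip
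\emph{Step 2: the second derivative test.} Let $W_j=M^{-1/2}R_jM^{-1/2}$, so that $\tr W_j=a_j$. For $h\in\R^L$ put
\[
D=\sum_{j\in L}\phi'(z_j)h_jW_j,\qquad G=\gamma\sum_{j\in L}h_j^2W_j.
\]
Then $M(z+\tau h)=M^{1/2}(\Id-\tau D+\tau^2G)M^{1/2}$. Let $V\subseteq\R^L$ be the subspace on which the derivatives at $z$ of all $s_i$, $i\in U$, vanish. It is defined by $m$ linear equations in $2m$ unknowns, so $\dim V\ge m$. For $h\in V$ and $i\in U$, Equation \eqref{inverse} gives
\[
s_i(z+\tau h)=s_i+\tau^2K\tr\big((W_i+W_{-i})(G-D^2)\big)+O(\tau^3).
\]
Together with \eqref{logdet}, this shows that the coefficient of $\tau^2$ in $\log F(z+\tau h)$ is
\[
\tr\big(P(G-D^2)\big)+\tfrac12\tr D^2,\qquad\text{where}\quad P=\Id+K\sum_{i\in U}\frac{W_i+W_{-i}}{s_i}.
\]
At a maximum this coefficient is at most zero. Writing $b_j=\tr(PW_j)>0$, we obtain
\begin{equation}\label{large}
Q(h):=\tr(PD^2)\ge\tr(PG)=\gamma\sum_{j\in L}b_jh_j^2\qquad\text{for all }h\in V.
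\end{equation}

\smallskip
\emph{Step 3: comparing traces.} The quadratic form $Q$ is nonnegative on all of $\R^L$. Consider its trace with respect to the inner product $\sum_jb_jh_jh_j'$. In an orthonormal basis that extends one of $V$, Equation \eqref{large} shows that the trace is at least $\gamma m$. In the basis of normalized coordinate vectors, the trace equals
\[
\sum_{j\in L}\phi'(z_j)^2\,\frac{\tr(PW_j^2)}{b_j}\le4\sum_{j\in L}a_j<\gamma m,
\]
by $W_j^2\le a_jW_j$ and \eqref{small}. This is the desired contradiction.
\end{proof}

Two lemmas now lead to the main theorem. The first removes weights by doubling or deleting the smallest ones. When we pass from finite sections to the whole sequence, weight could escape to infinity and destroy the lower frame bound. A single linear inequality prevents this.

\begin{lemma}\label{selection}
Suppose that $\set{c_nx_n}\inN$ is a frame for $H$ with bounds $A$ and $B$, for some scalars $c_n$. Then there is a set $J\subseteq\N$ such that $\set{x_n/\norm{x_n}}_{n\in J}$ is a frame for $H$, with bounds depending only on $B/A$.
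\end{lemma}

\begin{proof}
Discard the indices with $c_nx_n=0$ and relabel. Put $u_n=x_n/\norm{x_n}$, $T_n=u_n\otimes u_n$ and $\varepsilon=A/(16B)$. Let $w_n$ be the largest integer power of $2$ that does not exceed $\norm{c_nx_n}^2/(2B)$. Then
\begin{equation}\label{weights}
4\varepsilon\Id\le\sum_nw_nT_n\le\tfrac12\Id,
\end{equation}
and in particular $w_n\le1/2$. Let $r$ be the least positive integer with $9\sum_{k>r}2^{-k/3}\le\varepsilon$.

Let $\set{f_j}_{j\in\N}$ be dense in the unit sphere of $H$. Choose $N_1<N_2<\cdots$ such that $\sum_{n>N_j}w_n|\ip{f_j}{u_n}|^2\le2^{-j}\varepsilon$, and define
\[
\ell_n=\sum_{j:\,N_j<n}|\ip{f_j}{u_n}|^2,\qquad\text{so that}\qquad\sum_nw_n\ell_n\le\varepsilon.
\]

Fix $N$. Starting from $w_1,\dots,w_N$, repeat the following step as long as the smallest positive weight is some $2^{-k}$ with $k>r$. Let $I_k$ be the set of indices that currently have this weight. Apply Theorem \ref{signs}, on the span of $u_1,\dots,u_N$, to the operators $2^{-k}T_n$, $n\in I_k$. Reversing all the resulting signs if necessary, we may assume that $\sum_{n\in I_k}\theta_n\ell_n\le0$. Now give each $n\in I_k$ the new weight $(1+\theta_n)2^{-k}$.

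This step changes the weighted sum of the $T_n$ by at most $9\cdot2^{-k/3}$ in norm, and it does not increase the weighted sum of the $\ell_n$. Each $k$ occurs at most once. Hence the weighted sum of the $T_n$ is always at most $(\frac12+\varepsilon)\Id\le\Id$, as each use of Theorem \ref{signs} requires. We end with weights $v_{N,n}\in\set{0,2^{-r},\dots,2^{-1}}$ such that
\begin{equation}\label{rounded}
\Big\|\sum_{n\le N}(v_{N,n}-w_n)T_n\Big\|\le\varepsilon\qquad\text{and}\qquad\sum_{n\le N}v_{N,n}\ell_n\le\varepsilon.
\end{equation}

Let $N\ge N_j$. By \eqref{weights} and the choice of $N_j$, we have $\sum_{n\le N}w_n|\ip{f_j}{u_n}|^2\ge3\varepsilon$. By \eqref{rounded}, replacing $w_n$ with $v_{N,n}$ loses at most $\varepsilon$, and then omitting the terms with $n>N_j$ loses at most $\varepsilon$ more. Thus
\begin{equation}\label{head}
\sum_{n\le N_j}v_{N,n}|\ip{f_j}{u_n}|^2\ge\varepsilon.
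\end{equation}

By a diagonal argument, there is a subsequence of the integers $N$ along which each $v_{N,n}$ is eventually equal to some $v_n$. Passing to the limit in finite sums gives $\sum_nv_nT_n\le\Id$. Equation \eqref{head} also passes to the limit, so the density of the $f_j$ gives $\sum_nv_nT_n\ge\varepsilon\Id$. On $J=\set{n:v_n\ne0}$ we have $2^{-r}\le v_n\le1$. Therefore $\varepsilon\Id\le\sum_{n\in J}T_n\le2^r\Id$.
\end{proof}

The second lemma supplies the weights. It is Tselishchev's theorem \cite{Ts25}, with a shorter proof.

\begin{lemma}\label{rescaling}
Suppose that $\ip{f}{g}=\sum_n\ip{f}{y_n}\ip{x_n}{g}$ for all $f,g\in H$, and that \eqref{uncond} holds. Then there are numbers $t_n\ge0$ such that $\set{\sqrt{t_n}\,x_n}\inN$ is a frame for $H$ with bounds $1/(4C)$ and $4C$.
\end{lemma}

\begin{proof}
Put $t_n=0$ if $x_n=0$ or $y_n=0$, and discard these indices. Fix $N$ and work in the span of $x_1,y_1,\dots,x_N,y_N$. Let $d$ be its dimension and let $p=2d+1$. For $t\in(0,\infty)^N$ put
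\[
X=\sum_{n\le N}t_n\,x_n\otimes x_n,\qquad Y=\sum_{n\le N}t_n^{-1}\,y_n\otimes y_n.
\]
The function $\tr X^p+\tr Y^p$ tends to infinity when some $t_n$ tends to $0$ or $\infty$, so it attains its minimum. At a minimum, differentiating in $t_n$ gives $t_n\norm{X^dx_n}^2=t_n^{-1}\norm{Y^dy_n}^2$. Both sides then equal their geometric mean, and summing over $n$ yields
\[
\sigma:=\tr X^p=\tr Y^p=\sum_{n\le N}\norm{X^dx_n}\,\norm{Y^dy_n}.
\]
Apply \eqref{uncond} to $f=Y^d\xi$ and $g=X^d\xi'$, where $\xi$ and $\xi'$ are independent standard Gaussian vectors, and take expectations. By \eqref{gauss} and H\"older's inequality,
\[
\frac\sigma2\le C\,(\tr Y^{p-1})^{1/2}(\tr X^{p-1})^{1/2}\le C\,d^{1/p}\sigma^{1-1/p}\le2C\sigma^{1-1/p}.
\]
Hence $\norm{X}$ and $\norm{Y}$ are at most $\sigma^{1/p}\le4C$.

In particular, $\norm{y_n}^2/(4C)\le t_n\le4C/\norm{x_n}^2$, whatever the value of $N\ge n$. A diagonal argument as $N\to\infty$ therefore gives numbers $t_n>0$ for which both $\set{\sqrt{t_n}\,x_n}$ and $\set{y_n/\sqrt{t_n}}$ have Bessel bound $4C$. The lower frame bound follows from the Cauchy--Schwarz inequality:
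\[
\norm{f}^4=\Big|\sum_n\ip{f}{y_n}\ip{x_n}{f}\Big|^2\le4C\norm{f}^2\sum_nt_n|\ip{f}{x_n}|^2.\qedhere
\]
\end{proof}

We can now prove Yu's characterization \cite[Theorem 3.3]{Yu26}, which contains Theorem \ref{main}.

\begin{theorem}\label{characterization}
For a sequence $\set{x_n}\inN$ in $H$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] It is an unconditional Schauder frame for $H$.
\item[(b)] For suitable scalars $c_n$, the sequence $\set{c_nx_n}\inN$ is a frame for $H$.
\item[(c)] For suitable $y_n\in H$, the series $\sum_n\ip{f}{x_n}y_n$ converges unconditionally to $f$ for every $f\in H$.
\item[(d)] For some $J\subseteq\N$, the vectors $x_n$, $n\in J$, are nonzero and pairwise non-collinear, and $\set{x_n/\norm{x_n}}_{n\in J}$ is a frame for $H$.
\end{enumerate}
If these conditions hold and $\set{x_n}\inN$ is semi-normalized, then $\set{x_n}_{n\in J}$ is a frame for $H$.
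\end{theorem}

\begin{proof}
(a) or (c) $\Rightarrow$ (b). Either condition gives $\ip{f}{g}=\sum_n\ip{f}{y_n}\ip{x_n}{g}$ for all $f,g\in H$. This scalar series converges unconditionally, hence absolutely. Apply Lemmas \ref{bilinear} and \ref{rescaling}.

\smallskip
(b) $\Rightarrow$ (d). Lemma \ref{selection} gives a frame $\set{x_n/\norm{x_n}}_{n\in J}$, with upper bound $B'$, say. Testing this bound on a unit vector shows that each line through the origin contains at most $B'$ members of the frame. Keep one index for each line that occurs. This divides the lower frame bound by at most $B'$.

\smallskip
(d) $\Rightarrow$ (b). Take $c_n=\norm{x_n}^{-1}$ for $n\in J$ and $c_n=0$ otherwise.

\smallskip
(b) $\Rightarrow$ (a) and (c). Let $\set{g_n}\inN$ be the canonical dual frame of $\set{c_nx_n}\inN$. By \eqref{dual}, both conditions hold with $y_n=\overline{c_n}\,g_n$.

\smallskip
Finally, multiplying the members of a frame by scalars that are bounded above and away from zero gives another frame. This proves the last assertion.
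\end{proof}

\begin{remark}
(a) The proof shows that the frame bounds in Theorem \ref{main} can be chosen to depend only on the constant $C$ in \eqref{uncond}.

(b) Lemma \ref{selection} uses only that the error in Theorem \ref{signs} is summable over $\delta=2^{-k}$. This is why the exponent $1/3$ suffices.\qeddef
\end{remark}

\section{Applications}\label{applications}

\subsection{Nonexistence of unconditional Schauder frames}
Theorem \ref{main} turns any obstruction to frames into an obstruction to unconditional Schauder frames. This principle is applied in \cite{Yu26} to translates, Gabor systems and exponentials.

\begin{corollary}[{\cite[Theorem 1.1]{Yu26}}]
Let $S\subseteq H$ be bounded and bounded away from zero. If some sequence in $S$ is an unconditional Schauder frame for $H$, then some sequence in $S$ is a frame for $H$.
\end{corollary}

\begin{proof}
Every sequence in $S$ is semi-normalized, so Theorem \ref{main} applies.
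\end{proof}

\subsection{Weaver's partition problem}
One may ask whether Theorem \ref{main} could be proved with no input of Kadison--Singer type. The next corollary is the assertion of Weaver's conjecture $\mathrm{KS}_2$ \cite{We04} for tight frames of unit vectors. We deduce it from the statement of Theorem \ref{main} alone, so any proof of that theorem also proves this partition result.

\begin{corollary}
There is an integer $k\ge1$ with the following property. Let $u_1,\dots,u_n$ be unit vectors in a finite-dimensional Hilbert space such that $\sum_iu_i\otimes u_i=\eta\Id$ with $\eta\ge k+1/k$. Then they can be divided into two families, each with Bessel bound $\eta-1/k$.
\end{corollary}

\begin{proof}
We claim that, for some $k$, every finite tight frame of unit vectors has a subfamily that is a frame with bounds $1/k$ and $k$. Otherwise, choose for each $k$ a counterexample in a space $E_k$. The union of these families can be rescaled to a tight frame for $\bigoplus_kE_k$. By \eqref{dual}, it is an unconditional Schauder frame, and it consists of unit vectors. By Theorem \ref{main} it contains a frame, which has bounds $1/k$ and $k$ for all large $k$. The part of this frame that lies in $E_k$ contradicts the choice of the $k$th family.

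Now apply the claim to $u_1,\dots,u_n$. The subfamily it provides has Bessel bound $k\le\eta-1/k$. Its lower frame bound is $1/k$, so the remaining vectors have Bessel bound $\eta-1/k$.
\end{proof}

\end{document}
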